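\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\Inte}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hB}{\hat B}
\newcommand{\tab}{\mathsf{P}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\begin{document}

\title[$q$-weighted insertion for every root system]{A $q$-weighted Robinson-Schensted algorithm for every root system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $q$-weighted Robinson-Schensted algorithms for all complex semisimple Lie algebras and all $0<q<1$. The tableaux are elements of tensor products of Kirillov-Reshetikhin crystals. The letters are either the weights of a minuscule representation or, in any type, arbitrary integral weights taken with Gaussian masses. For minuscule letters, an insertion is one deterministic step followed by a few coin tosses, the input word can be recovered from the output, and the case $q=0$ is the algorithm of Littelmann's path model. We prove that the joint weight of the two output tableaux factorises. Consequently the algorithms transform random walks on the weight lattice into the Markov chains associated with $q$-Whittaker functions, which is a $q$-analogue of Pitman's theorem. This gives the extension to general type anticipated by O'Connell and Pei, and connects it with Demazure and Kirillov-Reshetikhin crystals. Both algorithms come from a deterministic correspondence for affine crystals.
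\end{abstract}

\section{Introduction}

We construct, for every complex semisimple Lie algebra and every $0<q<1$, a randomised Robinson-Schensted algorithm which is related to the $q$-Whittaker functions of the algebra (its Macdonald polynomials at $t=0$) as the classical algorithm is related to Schur functions. The input is a word whose letters are weights. The output is a pair $(P,Q)$, where $P$ belongs to a tensor product of Kirillov-Reshetikhin crystals and $Q$ is a sequence of dominant weights. Our main result is that the total weight of $(P,Q)$ is $q$ raised to the energy of $P$, multiplied by an explicit function of $Q$. For independent random letters it follows that $Q$ is a Markov chain, a Doob transform of a $q$-Toda operator.

The first algorithm of this kind was found in type $A$ by O'Connell and Pei \cite{op}. They expected their results to extend to all semisimple Lie algebras, as the limiting theories do at $q=0$ \cite{li,bbo,llp} and at $q\to1$ \cite{chh}. They also asked how the subject is related to Demazure and Kirillov-Reshetikhin crystals. Type $A$ has since been developed extensively, see for instance \cite{bp,mp,af,kt}. Beyond type $A$, the only published construction we know of is Nteka's $q$-weighted Berele insertion in type $C$ \cite{nt}, which rests on explicit formulas for symplectic Gelfand-Tsetlin patterns. Here we answer the two questions together, by an argument which is uniform in the root system.

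There are two alphabets. The first is the set of weights of a minuscule representation, which is the direct analogue of the setting of \cite{op}. Here the algorithm is explicit, its weights are polynomials in $q$, and it can be inverted. The second is the whole weight lattice, and corresponds to a random walk with discrete Gaussian steps. It exists in all types, including $E_8$, $F_4$ and $G_2$.

The idea is to do an ordinary, deterministic insertion for an affine Lie algebra and then to return to level zero, by tensoring with a lowest weight element. The parameter $q$ enters only as the Boltzmann weight of the imaginary root. Several parts of this idea have antecedents. Imamura, Mucciconi and Sasamoto \cite{ims} used affine crystals in type $A$ to prove $q$-Whittaker identities bijectively; see also \cite{imss}. Kato and Loktev \cite{kl} used tensor products of highest and lowest weight modules to filter integrable representations by Weyl modules. For $\mathfrak{sl}_2$ at level one this is the spinon decomposition \cite{ny}. The link between energy and Demazure crystals is developed in \cite{fl,st,lnsss}, following the path realisation of \cite{kmn}. We rely on the level zero theory of Kashiwara \cite{ka94,ka02}, Beck and Nakajima \cite{bn} and Naito and Sagaki \cite{ns1,ns2}. The insertion rules, and the identities which they satisfy, are the contribution of this paper.

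Three points should be noted. In type $A$ our minuscule algorithm has the same shape process as that of \cite{op}, but different tableaux, and we do not obtain a coupling with $q$-TASEP. When there are two root lengths we use the self-dual $q$-Whittaker functions of \cite{ch}, in which long roots carry $q^2$ or $q^3$. Finally, we prove no limit theorem as $q\to1$.

Section 2 recalls the classical algorithm and the crystals we need. The $q$-weighted algorithms are defined in Section 3, and Section 4 contains the main result. Random words are treated in Section 5 and the deterministic correspondence in Section 6. All proofs of substance are collected in Section 7.

\section{The Robinson-Schensted algorithm}

Let $\g$ be a complex simple Lie algebra; the semisimple case follows by taking products. Let $R$ be its root system, with simple roots $\alpha_1,\dots,\alpha_r$, Weyl group $W$, weight lattice $X$ and dominant weights $X_+$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of simple roots, and we put $\gamma_i=\langle\gamma,\alpha_i^\vee\rangle$. The inner product is normalised by $|\alpha|^2=2$ for short roots. Set $d_\alpha=|\alpha|^2/2$, $q_\alpha=q^{d_\alpha}$ and $q_i=q_{\alpha_i}$, so that $q^{(\lambda,\alpha_i)}=q_i^{\lambda_i}$. A non-zero $\omega\in X_+$ is \emph{minuscule} if $|\langle\omega,\alpha^\vee\rangle|\le1$ for all roots $\alpha$. Each coset $\lambda+\Inte R$ contains exactly one weight $\bar\lambda$ which is minuscule or zero.

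In all our crystals, $\varepsilon_i(b)$ and $\varphi_i(b)$ are the numbers of times that the root operators $e_i$ and $f_i$ can be applied to $b$, and $\varphi_i(b)-\varepsilon_i(b)=\langle\wt b,\alpha_i^\vee\rangle$. Tensor products are defined by
\begin{equation}\label{tensor}
f_i(b\otimes b')=\begin{cases}f_ib\otimes b'&\text{if }\varphi_i(b)>\varepsilon_i(b'),\\ b\otimes f_ib'&\text{otherwise,}\end{cases}
\end{equation}
so that $\varphi_i(b\otimes b')=\varphi_i(b')+\max(0,\varphi_i(b)-\varepsilon_i(b'))$. Two crystal elements are \emph{equivalent}, written $b\equiv b'$, if they are annihilated by the same products of root operators. This is the analogue of Knuth equivalence. It preserves weights and is compatible with tensor products.

In Littelmann's model \cite{li} the elements are paths $\eta$ in $X\otimes\mathbb R$, with $\eta(0)=0$ and $\wt\eta=\eta(1)$. For the paths which we meet, the function $\langle\eta(t),\alpha_i^\vee\rangle$ has integer local minima. If its global minimum is $m$, then $\varphi_i(\eta)=\langle\eta(1),\alpha_i^\vee\rangle-m$. The operator $f_i$ reflects the piece of $\eta$ between the last visit to height $m$ and the next visit to height $m+1$, and translates the remainder by $-\alpha_i$.

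Let $B(\lambda)$ be the crystal generated by the straight path $u_\lambda(t)=t\lambda$. For $P\in B(\lambda)$ and $x\in B(\mu)$, the element $P\otimes x$ is equivalent to exactly one element of $\bigsqcup_\nu B(\nu)$. This element is the result of inserting $x$ into $P$. In type $A$ it is given by column insertion, while the other order $x\otimes P$ gives row insertion. When a word is inserted letter by letter, the successive shapes form the Pitman transform of the word \cite{bbo}.

Now let $\vartheta$ be the highest short root, and introduce a further pair of operators $e_0,f_0$ on paths, associated with the root $-\vartheta$. Let $B^\lambda\supset B(\lambda)$ be the set generated from $u_\lambda$ by all $e_i,f_i$ with $0\le i\le r$. We call its elements \emph{tableaux of shape $\lambda$}. The single element of $B^0$ is denoted by $\emptyset$. From now on, equivalence refers to all $r+1$ colours unless we say `classically'.

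The set $B^\lambda$ is the finite crystal of projected level zero Lakshmibai-Seshadri paths. By \cite{ns1,ns2}, it is a Kirillov-Reshetikhin crystal when $\lambda$ is fundamental, and there is an isomorphism
\begin{equation}\label{product}
B^\lambda\otimes B^\mu\cong B^{\lambda+\mu},
\end{equation}
which we treat as an identification. The paths in $B^\lambda$ have velocities in $W\lambda$. Thus their weights are $\le\lambda$, with equality only for $u_\lambda$. If $\omega$ is minuscule then $B^\omega=W\omega$ consists of straight paths, and $\varphi_0\le1$ on $B^\omega$.

An arrow $b\to f_ib$ is called a \emph{Demazure arrow} if $i\ne0$, or if $i=0$ and $\varphi_0(b)\ge2$. In other words, we discard the last arrow of each $0$-string. A \emph{ground state} is a tableau from which no Demazure arrow starts.

\begin{prop}\label{energy}
Each $B^\lambda$ has a unique ground state, which can be reached from every tableau along Demazure arrows. There is a unique function $D:B^\lambda\to\Inte$ such that $D(u_\lambda)=0$ and $D(f_ib)=D(b)+\delta_{i0}$ for every Demazure arrow.
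\end{prop}

The function $D$ is the \emph{energy}. Tableaux $P\in B^\lambda$ and $P'\in B^\nu$ are called \emph{similar} if $\lambda-\nu\in\Inte R$ and some sequence of colours leads from both of them to the respective ground states along Demazure arrows. We shall see that this is an equivalence relation, and that it does not matter which sequence starting from $P$ is tested. Similar tableaux are classically equivalent, and a tableau is similar to at most one tableau of each shape.

Finally, let $\hat\g$ be the affine Lie algebra with real roots $\alpha+nd_\alpha\delta$ ($\alpha\in R$, $n\in\Inte$) and additional simple root $\alpha_0=\delta-\vartheta$. It is untwisted if $\g$ is simply laced and twisted otherwise. Modulo $\delta$, its dominant weights of level $\ell$ are $\Lambda=\mu+\ell\Lambda_0$ with $\mu\in X_+$ and $\langle\mu,\vartheta^\vee\rangle\le\ell$. At level one, $\mu$ is minuscule or zero.

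We write $\hB(\Lambda)$ and $\hB(-\Lambda)$ for the highest and lowest weight crystals of $\hat\g$, and $\wt$ for the component of the weight in $X$. The \emph{degree} $\deg x$ of $x\in\hB(\Lambda)$ is the number of $0$-arrows on a directed path from the highest element to $x$. The series
$$\ch\hB(\Lambda)=\sum_x q^{\deg x}a^{\wt x}$$
converges for $0<q<1$ and every $a$ in the complex torus \cite[Chapter 11]{kac}. The lowest element of $\hB(-\ell\Lambda_0)$ is denoted by $v_\ell$, and $v=v_1$. It satisfies $\varphi_i(v_\ell)=0$ and $\varepsilon_i(v_\ell)=\ell\delta_{i0}$.

\section{The $q$-weighted version}

We define kernels $I_x(P,\tilde P)$, to be read as the probability that inserting the letter $x$ into $P$ produces $\tilde P$.

We begin with the \emph{minuscule alphabet} $\mathcal A=W\omega$, in which every letter has mass $m(x)=1$. Let $P\in B^\lambda$ and $x\in W\omega$. By \eqref{product}, $P\otimes x$ is a tableau of shape $\lambda+\omega$. Let $G(P,x)$ be the set of $\gamma\in W\omega$ for which $\lambda+\gamma$ is dominant and some tableau of shape $\lambda+\gamma$ is similar to $P\otimes x$. Denote that tableau by $\tilde P_\gamma$.

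\begin{prop}\label{least}
The set $G(P,x)$ has a least element $\sigma$, and
$$G(P,x)=\{\gamma\in W\omega:\ \gamma\ge\sigma,\ \lambda+\gamma\in X_+\},\qquad D(\tilde P_\gamma)=D(P)+(\lambda,\gamma-\sigma).$$
For each $\gamma\in W\omega$ with $\lambda+\gamma\in X_+$, every tableau of shape $\lambda+\gamma$ arises as $\tilde P_\gamma$ from exactly one pair $(P,x)\in B^\lambda\times W\omega$.
\end{prop}

For $\gamma\in G(P,x)$ we set
\begin{equation}\label{Ix}
I_x(P,\tilde P_\gamma)=q^{(\lambda,\gamma-\sigma)}\prod_{i:\,\gamma_i=-1}(1-q_i^{\lambda_i}),
\end{equation}
and all other entries of $I_x$ are zero. Here and below, products over $i$ are over $1\le i\le r$. By Lemma \ref{coins} below, \eqref{Ix} is the law of the output of the following procedure. In particular the weights sum to one.
\begin{enumerate}
\item Set $\gamma\leftarrow\sigma$, and declare the nodes $1,\dots,r$ to be free.
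\item If no free node $i$ has $\gamma_i=-1$, output $\tilde P_\gamma$ and stop.
\item Otherwise take the first such $i$. With probability $q_i^{\lambda_i}$ set $\gamma\leftarrow\gamma+\alpha_i$, and with the remaining probability declare $i$ to be blocked. Return to (2).
\end{enumerate}
Thus the shape is first given the lowest possible increment, and the increment then climbs through the weights of the representation.

\begin{exa}
Let $\g=\mathfrak{sl}_2$. A tableau of shape $\lambda$ is a word of length $\lambda$ in the signs $+$ and $-$. Its energy is the sum of the positions at which a $+$ is immediately followed by a $-$. Two words are similar if they agree after all final copies of ${+}{-}$ have been removed. To insert a sign we append it, and if the result ends in ${+}{-}$ we delete this pair with probability $1-q^\lambda$. For instance, inserting $-$ into ${-}{+}{+}$ gives ${-}{+}$ with weight $1-q^3$ and ${-}{+}{+}{-}$ with weight $q^3$.
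\end{exa}

\begin{exa}
Let $\g$ be of type $D_l$ and let $\omega=\omega_1$, so that the letters are $\pm\epsilon_1,\dots,\pm\epsilon_l$. Insert $-\epsilon_1$ into the one-letter tableau $\epsilon_1$. The product $\epsilon_1\otimes(-\epsilon_1)$ is a ground state, so $\sigma=-\epsilon_1$. A node $i\ne1$ can never be blocked, because $\lambda_i=0$. The outputs are the ground states of shapes $0$, $\omega_2$ and $2\omega_1$, with weights $1-q$, $q(1-q)$ and $q^2$. In type $E_7$, inserting $-\omega_7$ into $\omega_7$ gives in the same way the shapes $0$, $\omega_1$, $\omega_6$, $2\omega_7$, with weights $1-q$, $q(1-q)$, $q^2(1-q)$, $q^3$.
\end{exa}

The \emph{Gaussian alphabet} is $\mathcal A=X$, with masses $m(\gamma)=q^{|\gamma|^2/2}$. Here we assume that $0<q<1$. Put
$$E(\nu)=\prod_i\prod_{k>\nu_i}(1-q_i^k),\qquad\nu\in X_+.$$
The level one character formula \cite[Lemma 12.6 and Proposition 12.13]{kac} states that, for each $\gamma\in X$,
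\begin{equation}\label{levelone}
\sum_{x\in\hB(\bar\gamma+\Lambda_0):\ \wt x=\gamma}q^{\deg x}=\frac{q^{(|\gamma|^2-|\bar\gamma|^2)/2}}{E(0)}.
\end{equation}

\begin{prop}\label{knuth}
Let $\Lambda$ be dominant of level $\ell\ge1$. For every $x\in\hB(\Lambda)$ and every tableau $P$, the element $x\otimes P\otimes v_\ell$ is equivalent to exactly one tableau. We denote it by $x\rightarrow P$.
\end{prop}

To insert $\gamma\in X$ into $P$, choose an element $x\in\hB(\bar\gamma+\Lambda_0)$ of weight $\gamma$ with probability proportional to $q^{\deg x}$, and output $x\rightarrow P$. This defines $I_\gamma(P,\cdot)$ for the Gaussian alphabet.

\begin{exa}
For $\mathfrak{sl}_2$, the element $x\otimes P\otimes v$ can be written as a two-sided sequence of signs which alternates outside a finite interval. The tableau $x\rightarrow P$ lists the signs of the pairs of equal neighbours in this sequence, as in \cite{ny}.
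\end{exa}

For either alphabet, a \emph{recording tableau} of size $n$ is a sequence $Q=(\lambda^0,\dots,\lambda^n)$ of dominant weights with $\lambda^0=0$ and increments in $\mathcal A$. Its shape is $\lambda^n$. For a word $w=w_1\ldots w_n\in\mathcal A^n$ and a tableau $P$ of shape $\lambda^n$, define
$$\phi_w(P,Q)=\sum I_{w_1}(\emptyset,P(1))\,I_{w_2}(P(1),P(2))\cdots I_{w_n}(P(n-1),P),$$
where each $P(k)$ runs over the tableaux of shape $\lambda^k$. This vanishes unless $\wt P=w_1+\dots+w_n$. We write $m(w)=m(w_1)\cdots m(w_n)$.

\section{Main result}

The $q$-Whittaker function $\Psi_\lambda(a)=P_\lambda(a;q,0)$ is defined for $0\le q<1$ by two conditions. It is the orbit sum $\sum_{\gamma\in W\lambda}a^\gamma$ plus a combination of the orbit sums of dominant weights $\mu<\lambda$. And it is orthogonal to those lower orbit sums, on the compact torus, for the weight
$$\Delta(a)=\prod_{\alpha\in R}\prod_{k\ge0}(1-q_\alpha^ka^\alpha).$$
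The $\Psi_\lambda$ are pairwise orthogonal, their coefficients are polynomials in $q$, and at $q=0$ they are the Weyl characters. By Ion's theorem \cite{ion} they are characters of level one Demazure modules, with the grading reversed. The only consequence of this which we use is
\begin{equation}\label{degree}
\deg_q\Psi_\lambda=\tfrac12\big(|\lambda|^2-|\bar\lambda|^2\big).
\end{equation}

Let $\chi(a)=\sum_{\gamma\in\mathcal A}m(\gamma)a^\gamma$. For both alphabets there is a known expansion
\begin{equation}\label{pieri}
\chi\,\Psi_\lambda=\sum_{\nu\in X_+}L(\lambda,\nu)\Psi_\nu .
\end{equation}
In the minuscule case $L$ is a $q$-Toda operator. It vanishes unless $\nu-\lambda\in W\omega$, and
\begin{equation}\label{Lmin}
L(\lambda,\lambda+\gamma)=\prod_{i:\,\gamma_i=-1}(1-q_i^{\lambda_i}),\qquad\gamma\in W\omega.
\end{equation}
This is Macdonald's Pieri formula at $t=0$ \cite{mac,ch}. The right hand side is non-zero exactly when $\lambda+\gamma$ is dominant. In the Gaussian case, Cherednik's integral and norm formulas \cite{ch,cf} give
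\begin{equation}\label{Lgauss}
L(\lambda,\nu)=q^{|\nu-\lambda|^2/2}E(\nu).
\end{equation}

For a tableau $P$ and a recording tableau $Q$, define
$$\kappa(P)=q^{D(P)},\qquad\rho(Q)=\prod_{k=1}^nL(\lambda^{k-1},\lambda^k),$$
and write $a^P=a^{\wt P}$. The next statement is known in the simply laced case \cite{fl,lnsss}. We include a proof which covers all of our root systems.

\begin{prop}\label{char}
For every $\lambda\in X_+$ we have $\Psi_\lambda(a)=\sum_{P\in B^\lambda}a^P\kappa(P)$.
\end{prop}

Letting $q\to0$, we see that $D\ge0$ and that the tableaux of energy zero are exactly those of $B(\lambda)$. We can now state the main theorem.

\begin{thm}\label{main}
Let $\g$ be any complex simple Lie algebra, let $0<q<1$, and let $\mathcal A$ be the Gaussian alphabet or a minuscule alphabet. If $P$ is a tableau and $Q$ is a recording tableau of size $n$ with the same shape, then
\begin{equation}\label{eq:main}
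\sum_{w\in\mathcal A^n}m(w)\,\phi_w(P,Q)=\kappa(P)\rho(Q).
\end{equation}
For a minuscule alphabet exactly one word contributes to the sum, and the identity holds for all complex $q$.
\end{thm}

Thus the minuscule algorithm, although random, loses no information. To undo the last insertion, pass from the current tableau to the similar tableau in $B^{\lambda^{n-1}}\otimes B^\omega$ and read off the two factors.

At $q=0$ the kernel \eqref{Ix} is concentrated on $\tilde P_\sigma$. This tableau has the same energy as $P$ and is classically equivalent to $P\otimes x$. Starting from $\emptyset$ we therefore remain in $\bigsqcup B(\nu)$ and recover the classical algorithm of Section 2.

Multiplying \eqref{eq:main} by $a^P$ and summing over $P$ gives, for any fixed $Q$ of shape $\lambda$,
$$\Psi_\lambda(a)=\frac1{\rho(Q)}\sum_{w\in\mathcal A^n}m(w)\,a^{w_1+\dots+w_n}\sum_P\phi_w(P,Q).$$
This is the counterpart of \cite[Corollary 3]{op}.

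As in \cite{op}, the theorem follows from an intertwining relation. Define
$$K(\lambda,P)=a^P\kappa(P)\,\mathbf 1_{\sh P=\lambda},\qquad M(P,\tilde P)=\sum_{x\in\mathcal A}m(x)a^xI_x(P,\tilde P).$$

\begin{prop}\label{int}
For both alphabets, $KM=LK$.
\end{prop}

\section{Stochastic evolutions}

Let $0<q<1$, and let $\gamma\mapsto a^\gamma$ be a homomorphism from $X$ to the positive reals. Choose letters $w_1,w_2,\ldots$ independently, with $\prob(w_k=x)=m(x)a^x/\chi(a)$, and insert them in turn. Denote the tableau at time $n$ by $\mathcal P(n)$ and its shape by $\mathcal L(n)$. The weight of $\mathcal P(n)$ is the random walk $w_1+\dots+w_n$. For the Gaussian alphabet this is a discrete Gaussian walk on $X$, with an arbitrary drift determined by $a$.

By Theorem \ref{main}, the probability that $(\mathcal L(0),\dots,\mathcal L(n))=Q$ and $\mathcal P(n)=P$ equals $\chi(a)^{-n}a^P\kappa(P)\rho(Q)$. Summing over $P$ with Proposition \ref{char}, the probability of $Q$ is
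$$\frac{\rho(Q)\Psi_{\lambda^n}(a)}{\chi(a)^n}=\prod_{k=1}^n\frac{L(\lambda^{k-1},\lambda^k)\,\Psi_{\lambda^k}(a)}{\chi(a)\,\Psi_{\lambda^{k-1}}(a)}.$$
This proves the following version of Pitman's theorem.

\begin{thm}\label{pitman}
The shapes $\mathcal L(n)$, $n\ge0$, form a Markov chain on $X_+$ with transition probabilities
$$p(\lambda,\nu)=\frac{L(\lambda,\nu)\,\Psi_\nu(a)}{\chi(a)\,\Psi_\lambda(a)}.$$
Given $\mathcal L(1),\dots,\mathcal L(n)$, with $\mathcal L(n)=\lambda$, the tableau $\mathcal P(n)$ has law $K(\lambda,\cdot)/\Psi_\lambda(a)$. In particular, the conditional probability that the walk is at $\gamma$ is the term of $\Psi_\lambda(a)$ containing $a^\gamma$, divided by $\Psi_\lambda(a)$.
\end{thm}

For the vector representation of $\mathfrak{sl}_l$ this is the shape process of \cite[Theorem 5]{op}, taken modulo full columns. For minuscule letters and $q=0$ it is the chain of \cite{bbo,llp}. In general the chain is a Doob transform of the input walk, killed softly near the walls of the Weyl chamber. In the Gaussian case a visit to a dominant weight $\nu$ is survived with probability $E(\nu)$. For large $\nu$ we have $-\log E(\nu)\approx\sum_iq_i^{\nu_i+1}/(1-q_i)$, which is a discrete Toda potential.

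\section{Affine words}

If the elements of an affine crystal are themselves used as letters, then no randomisation is needed and we obtain a bijection.

Fix a dominant weight $\Lambda=\mu+\ell\Lambda_0$ of level $\ell\ge1$. Let $\mathcal R(\lambda,\nu)$ be the set of pairs $s=(x,P)\in\hB(\Lambda)\times B^\lambda$ such that $x\rightarrow P$ equals $u_\nu$. Give such a pair the degree $\deg s=\deg x+D(P)$.

\begin{thm}\label{bij}
For every $\lambda\in X_+$ there is a bijection
$$\hB(\Lambda)\times B^\lambda\longrightarrow\bigsqcup_{\nu\in X_+}\mathcal R(\lambda,\nu)\times B^\nu,\qquad(x,P)\mapsto(s,\tilde P),$$
in which $\tilde P$ is $x\rightarrow P$ and
$$\wt\tilde P=\wt x+\wt P,\qquad\deg s+D(\tilde P)=\deg x+D(P).$$
Moreover, $L^\Lambda(\lambda,\nu)=\sum_{s\in\mathcal R(\lambda,\nu)}q^{\deg s}$ is the coefficient of $\Psi_\nu$ in the product $\ch\hB(\Lambda)\cdot\Psi_\lambda$.
\end{thm}

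By iteration, words $x_1\ldots x_n$ in the alphabet $\hB(\Lambda)$ correspond bijectively to pairs consisting of a tableau and a recording sequence $s_k\in\mathcal R(\lambda^{k-1},\lambda^k)$. The tableau is the one equivalent to
$$x_n\otimes\cdots\otimes x_1\otimes v_{n\ell}.$$
Suppose that the letters are independent, with probabilities proportional to $q^{\deg x}a^{\wt x}$. Then the argument of Section 5 applies without change, with $\chi=\ch\hB(\Lambda)$ and $L=L^\Lambda$. Hence in every type a $q$-Whittaker Markov chain is a deterministic function of a sequence of independent letters.

The letters of degree zero form the classical crystal $B(\mu)$. If $\deg x=D(P)=0$, then $D(\tilde P)=0$ because degrees and energies are non-negative. Also $\tilde P$ is classically equivalent to $x\otimes P$. So the classical algorithm for an arbitrary irreducible representation is the degree zero part of Theorem \ref{bij}.

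For $q>0$ the letters of higher degree cannot in general be dropped. For example, the Weyl character of highest weight $\vartheta$ equals $\Psi_\vartheta-q\Psi_0$, which has a negative coefficient.

\section{Proofs}

\subsection{Proof of Propositions \ref{energy} and \ref{knuth}}

We use the following known result. Affine weights are taken modulo $\delta$.

\begin{thm}[\cite{ka94,ka02,bn}]\label{known}
Let $\Lambda,\Lambda'$ be dominant weights of $\hat\g$, of levels $\ell,\ell'$.
\begin{enumerate}
\item[(a)] If $\ell<\ell'$, every component of $\hB(\Lambda)\otimes\hB(-\Lambda')$ is isomorphic to a lowest weight crystal.
\item[(b)] If $\ell=\ell'$, every element of $\hB(\Lambda)\otimes\hB(-\Lambda')$ is equivalent to a tableau. If $\Lambda=\lambda+\ell\Lambda_0$ and $\Lambda'=\ell\Lambda_0$, the product of the highest element with $v_\ell$ is equivalent to $u_\lambda$.
\end{enumerate}
\end{thm}

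To see this in the references, recall that Kashiwara \cite{ka94} embeds $\hB(\Lambda)\otimes\hB(-\Lambda')$ in the crystal of the modified quantised enveloping algebra. He shows that each component of the latter is isomorphic to a component of an extremal weight crystal. The product of the highest and lowest elements is the generator of the extremal weight crystal of weight $\Lambda-\Lambda'$. At negative level, extremal weight crystals are lowest weight crystals. At level zero, each of their components maps onto a tensor product of fundamental Kirillov-Reshetikhin crystals by a map which commutes with the root operators \cite[Theorem 4.16]{bn}. Such a product is one of the $B^\nu$, by \eqref{product}.

\begin{lem}\label{equiv}
\emph{(i)} Distinct tableaux are inequivalent. So are distinct elements of a lowest weight crystal.

\emph{(ii)} Let $\mathcal C=\hB(\Lambda)\otimes B^\lambda\otimes\hB(-\Lambda')$, where any of the factors may be trivial. If $\mathcal C$ has negative level, its components are lowest weight crystals. If it has level zero, each $z\in\mathcal C$ is equivalent to a unique tableau $\tab(z)$, and $\tab$ commutes with the root operators.
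\end{lem}

\begin{proof}
(i) Let $b\in B^\lambda$ and $b'\in B^\nu$ be equivalent. A product of root operators which takes $b$ to $u_\lambda$ takes $b'$ to a tableau of weight $\lambda$, so $\lambda\le\nu$. By symmetry $\lambda=\nu$. The product then takes both $b$ and $b'$ to $u_\lambda$, so $b=b'$. In a lowest weight crystal, argue in the same way with a product which takes $b$ to the lowest element.

(ii) By Theorem \ref{known}(b), some component $C$ of some $\hB(\Lambda_1)\otimes\hB(-\Lambda_2)$ contains an element equivalent to $u_\lambda$. By (i), passing to the equivalent tableau is a surjection $C\to B^\lambda$ which commutes with the root operators. Hence $\mathcal C$ is the image of $\hB(\Lambda)\otimes C\otimes\hB(-\Lambda')$ under a map with the same property. A tensor product of highest weight crystals is a disjoint union of highest weight crystals, and likewise for lowest weights. So Theorem \ref{known} applies to each component of the source. The map sends every element to an equivalent one, and therefore, by (i), it is injective on any lowest weight component. Both claims follow.
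\end{proof}

Proposition \ref{knuth} is a special case of the lemma, with $(x\rightarrow P)=\tab(x\otimes P\otimes v_\ell)$.

We turn to Proposition \ref{energy}. By \eqref{tensor}, an $i$-arrow starts at $b\otimes v$ exactly when a Demazure $i$-arrow starts at $b$, and it leads to $f_ib\otimes v$. Also, the lowest elements of $B^\lambda\otimes\hB(-\Lambda_0)$ are the $b\otimes v$ with $b$ a ground state.

We claim that there is at most one ground state $\eta\in B^\lambda$. A root operator moves each point of a path by an element of the affine Weyl group $W\ltimes\Inte R$. Therefore $\eta(t)\in W(t\lambda)+\Inte R$ for every $t$. Since $\eta(1)\in w\lambda+\Inte R$ for all $w\in W$, it follows that $\eta(t)-\eta(1)$ lies in the orbit of $(t-1)\lambda$ under $W\ltimes\Inte R$. On the other hand, the conditions $\varphi_i(\eta)\le\delta_{i0}$ say that $\eta(t)-\eta(1)$ lies in the alcove
$$\{y:\ \langle y,\alpha_i^\vee\rangle\ge0\text{ for }1\le i\le r,\ \langle y,\vartheta^\vee\rangle\le1\}.$$
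As $\vartheta^\vee$ is the highest coroot, this alcove meets each orbit exactly once. Hence $\eta$ is determined.

By Lemma \ref{equiv}, we conclude that
\begin{equation}\label{perfect}
B^\lambda\otimes\hB(-\Lambda_0)\ \text{ is a single lowest weight crystal of level }-1.
\end{equation}
Its isomorphism class depends only on $\lambda+\Inte R$. In particular the ground state exists and can be reached from every $b\in B^\lambda$. The number $h(b)$ of $0$-arrows used on the way does not depend on the route, because it is determined by the full affine weight in the lowest weight crystal. So
\begin{equation}\label{Dh}
D(b)=h(u_\lambda)-h(b)
\end{equation}
has the required properties, and it is unique by connectedness. \qed

\medskip

An element of a lowest weight crystal is determined by any directed path from it to the lowest element. Consequently
\begin{equation}\label{similar}
P\text{ and }P'\text{ are similar}\iff P\otimes v\equiv P'\otimes v .
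\end{equation}
Together with \eqref{perfect} and Lemma \ref{equiv}(i), this justifies the remarks on similarity made in Section 2. It also shows that similar tableaux have the same value of $h$.

The next lemma is the main tool. Define Demazure arrows in any crystal by the same rule as before, and call the connected components of the resulting graph \emph{classes}.

\begin{lem}\label{classes}
Let $\mathcal C$ be a crystal of level zero as in Lemma \ref{equiv}.
\begin{enumerate}
\item[(i)] The map $\tab$ takes each class bijectively onto some $B^\nu$.
\item[(ii)] Let $\mathcal E$ be a union of classes, and let $g:\mathcal E\to\Inte$ increase by $\delta_{i0}$ along each Demazure $i$-arrow. Then $g-D\circ\tab$ is constant on each class. Hence there are numbers $c(\nu)\in[0,\infty]$ such that, for all $\nu$ and all $P\in B^\nu$,
$$\sum_{z\in\mathcal E:\ \tab(z)=P}q^{g(z)}=c(\nu)\,q^{D(P)}.$$
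\item[(iii)] If $\Lambda'=\ell\Lambda_0$, the elements of the form $z\otimes v_\ell$ make up a union of classes, on which Demazure arrows act on $z$. A Demazure $0$-arrow starts at $z\otimes v_\ell$ if and only if $\varphi_0(z)\ge\ell+2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The Demazure arrows into and out of $z$ correspond to those at $\tab(z)$. By Proposition \ref{energy}, a class therefore maps onto some $B^\nu$. Suppose that $z$ and $z'$ lie in the same class and have the same image. Then $z\otimes v$ and $z'\otimes v$ are equivalent, and they lie in the same component of $\mathcal C\otimes\hB(-\Lambda_0)$. The latter crystal is a disjoint union of crystals of negative level covered by Lemma \ref{equiv}(ii), so this component is a lowest weight crystal. By Lemma \ref{equiv}(i), $z=z'$.

(ii) The functions $g$ and $D\circ\tab$ have the same increments along Demazure arrows. Now sum over the classes, using (i).

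(iii) By \eqref{tensor}, every $f_i$, and every $e_i$ with $i\ne0$, either acts on $z$ or gives zero. We have $\varphi_0(z\otimes v_\ell)=\max(0,\varphi_0(z)-\ell)$. If a Demazure $0$-arrow ends at $z\otimes v_\ell$ then this number is positive, so $\varphi_0(z)>\varepsilon_0(v_\ell)$ and $e_0$ acts on $z$.
\end{proof}

\subsection{Proof of Proposition \ref{char}}

Fix $0<q<1$ and put $F_\lambda=\sum_{P\in B^\lambda}q^{D(P)}a^P$. This is $W$-invariant, and equals the orbit sum of $\lambda$ plus lower terms. We prove orthogonality by showing that $F_\lambda$ is an eigenfunction of a product of Demazure operators.

Set $a^\delta=q^{-1}$. Then the affine Weyl group acts on Laurent polynomials in $a$, and we can define
$$\partial_if=\frac{f-a^{\alpha_i}s_if}{1-a^{\alpha_i}},\qquad0\le i\le r.$$
The operator $\partial_i$ fixes the character of an $i$-string, and it takes the monomial of the lowest element of a string to the character of the whole string.

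Choose $\ell\ge1$ such that $\Lambda=\lambda+\ell\Lambda_0$ is dominant. Let $B_w\subset\hB(-\ell\Lambda_0)$ be the finite Demazure crystals of \cite{ka93}, indexed by the affine Weyl group, with $B_1=\{v_\ell\}$. They have the following properties.
\begin{itemize}
\item An $i$-string meets $B_w$ in the empty set, in its lowest element alone, or in the whole string.
\item If $s_iw>w$, then $B_{s_iw}$ is the union of the $i$-strings which meet $B_w$.
\end{itemize}
The sets $\hB(\Lambda)\otimes B_w$ inherit both properties. Indeed, let $S$ and $S'$ be $i$-strings and let $y$ be the lowest element of $S'$. By \eqref{tensor}, every string in $S\otimes S'$ has its lowest element in $S\otimes y$, and either lies in $S\otimes y$ or meets it in that element only.

Let $\mathcal D_w$ be the set of $z\in\hB(\Lambda)\otimes B_w$ for which $\tab(z)$ has shape $\lambda$. Since the shape is constant on components, these sets again have both properties. Grade them by minus the coefficient of $\delta$ in the affine weight. Their characters are then Laurent polynomials with convergent coefficients, and for a reduced word $w=s_{i_1}\cdots s_{i_m}$ we have
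\begin{equation}\label{dem}
\ch\mathcal D_w=\partial_{i_1}\cdots\partial_{i_m}\ch\mathcal D_1,\qquad z\in\mathcal D_w\iff f_{i_m}^{\max}\cdots f_{i_1}^{\max}z\in\mathcal D_1 .
\end{equation}

Let $\xi$ be the sum of the positive roots of $R$, and let $w_0$ be the longest element of $W$. Take $w=w_0t_\xi$, where $t_\xi(\beta)=\beta-(\beta,\xi)\delta$ for $\beta$ of level zero. This element is an involution. Its inversions are the real roots $\alpha+k\delta$ with $\alpha>0$ and $0\le k\le(\alpha,\xi)$. In particular $s_iw<w$ for all $i\ne0$.

So both $\mathcal D_1$ and $\mathcal D_w$ are unions of $i$-strings for every $i\ne0$. A Demazure $0$-arrow never touches the lowest element of a string, so both sets are unions of classes. By Lemma \ref{classes}(ii),
$$\ch\mathcal D_1=cF_\lambda,\qquad\ch\mathcal D_w=c'F_\lambda,$$
and $c>0$ by Theorem \ref{known}(b).

All inversions of $w$ pair non-negatively with $\lambda$. Hence, on elements with tableau $u_\lambda$, each operator in the second part of \eqref{dem} acts on the weight by the corresponding reflection. Their product is a bijection onto the set of elements whose tableau is the straight path to $w_0\lambda$. It changes the weight $\lambda$ to $w_0\lambda-(\lambda,\xi)\delta$, and so raises the degree by $(\lambda,\xi)$. Both straight paths have energy zero. Therefore $c=q^{(\lambda,\xi)}c'$, and
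\begin{equation}\label{eigen}
\partial_{i_1}\cdots\partial_{i_m}F_\lambda=q^{-(\lambda,\xi)}F_\lambda
\end{equation}
for every reduced word of $w$. As $w$ is an involution, this also holds for the reversed word.

Let $\hat\Delta=\prod(1-a^{-\beta})$, where the product is over the positive real roots of $\hat\g$. Let $\langle f\rangle$ be the constant term of $f\hat\Delta$. The function $\hat\Delta/(1-a^{-\alpha_i})$ is invariant under $s_i$, and so is the operation of taking constant terms. Averaging over $\{1,s_i\}$ gives $\langle\partial_if\rangle=\langle f\rangle$. Since $\partial_i$ is linear over $s_i$-invariant functions, it follows that
$$\langle(\partial_if)f'\rangle=\langle(\partial_if)(\partial_if')\rangle=\langle f\,\partial_if'\rangle .$$
Thus \eqref{eigen} implies that $\langle F_\lambda F_\mu\rangle=0$ whenever $(\lambda,\xi)\ne(\mu,\xi)$. This applies to $F_{-w_0\mu}$ for each dominant $\mu<\lambda$. These functions span the same space as the complex conjugates, on the compact torus, of the orbit sums below $\lambda$. Finally, for $W$-invariant $f$, averaging over $W$ shows that $|W|\langle f\rangle$ is the constant term of $f\Delta$. Hence $F_\lambda=\Psi_\lambda$. \qed

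\subsection{Proof of Theorem \ref{bij}}

By Lemma \ref{classes}(iii), the set $\mathcal E=\hB(\Lambda)\otimes B^\lambda\otimes v_\ell$ is a union of classes. Put
$$g(x\otimes P\otimes v_\ell)=\deg x+D(P).$$
Classical arrows preserve $g$. A Demazure $0$-arrow which acts on $x$ raises $\deg x$ by one. If it acts on $P$, then $\varphi_0(P)=\varphi_0(x\otimes P)\ge\ell+2$. So it is a Demazure arrow of $B^\lambda$, and it raises $D(P)$ by one.

Lemma \ref{classes} therefore applies. Each class maps bijectively onto some $B^\nu$, and so contains exactly one element $s$ with tableau $u_\nu$. On this class $g-D\circ\tab=\deg s$. Sending an element to the pair formed by $s$ and its own tableau gives the required bijection.

Taking characters and using Proposition \ref{char}, we obtain
$$\ch\hB(\Lambda)\cdot\Psi_\lambda=\sum_\nu L^\Lambda(\lambda,\nu)\Psi_\nu .$$
All coefficients here are non-negative and the series converges at $a=1$. It therefore converges uniformly on the compact torus, and its coefficients are determined by orthogonality. \qed

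\subsection{Proof of Proposition \ref{least}}

For $\gamma\in W\omega$ define the Laurent polynomial
$$p_\gamma(a)=a^\gamma\prod_{i:\,\gamma_i=-1}(1-a^{\alpha_i}).$$

\begin{lem}\label{coins}
Start the procedure of Section 3 at any $\sigma\in W\omega$, and use arbitrary numbers $a^{\alpha_i}\in(0,1]$ in place of $q_i^{\lambda_i}$. Then it stops at $\gamma\ge\sigma$ with probability $a^{-\sigma}p_\gamma(a)$. Consequently
\begin{equation}\label{moebius}
\sum_{\gamma\in W\omega:\ \gamma\ge\sigma}p_\gamma=a^\sigma,
\end{equation}
and the $p_\gamma$ form a basis of the span of the monomials $a^\gamma$, $\gamma\in W\omega$.
\end{lem}

\begin{proof}
Fix $\gamma\ge\sigma$. Suppose that the current weight is $\gamma'\le\gamma$, and that no blocked node lies in the support of $\gamma-\gamma'$. If the procedure is to end at $\gamma$, the next toss is forced. It must add $\alpha_i$ if $i$ lies in that support, and it must block $i$ if not. In the second case $\gamma_i\le\gamma'_i=-1$, so $\gamma_i=-1$.

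The procedure cannot stop at $\gamma'\ne\gamma$. Indeed $(\gamma',\gamma-\gamma')=-|\gamma-\gamma'|^2/2<0$, so some node $i$ in the support has $\gamma'_i=-1$, and this node is free.

Hence exactly one sequence of tosses ends at $\gamma$. It adds the simple roots which make up $\gamma-\sigma$, and it blocks precisely the nodes with $\gamma_i=-1$. This gives the probability, and hence \eqref{moebius}. The last assertion follows because the system \eqref{moebius} is unitriangular.
\end{proof}

\emph{Step 1: lifting to positive level.} Fix $0<q<1$ and choose $\ell\ge1$ such that $\Lambda=\lambda+\ell\Lambda_0$ is dominant. Let $A$ be the set of $y\in\hB(\Lambda)$ for which $\tab(y\otimes v_\ell)$ has shape $\lambda$. It is non-empty by Theorem \ref{known}(b). By Lemma \ref{classes}, there is $c\in(0,\infty)$ such that
\begin{equation}\label{lift}
\sum_{y\in A:\ \tab(y\otimes v_\ell)=P}q^{\deg y}=c\,q^{D(P)},\qquad P\in B^\lambda .
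\end{equation}

Now place the letter between the two factors, and consider $\mathcal E=A\otimes B^\omega\otimes v_\ell$. We claim that $\mathcal E$ is a union of classes, and that $g=\deg y$ satisfies the hypothesis of Lemma \ref{classes}(ii). A classical arrow changes neither $\deg y$ nor the shape of $\tab(y\otimes v_\ell)$. Suppose that a Demazure $0$-arrow starts at $y\otimes x\otimes v_\ell$, where $y\in\hB(\Lambda)$ is arbitrary. Then $\varphi_0(y\otimes x)\ge\ell+2$. Since $\varphi_0(x)\le1$, we get $\varphi_0(y)-\varepsilon_0(x)\ge\ell+1$. So the arrow acts on $y$, and moreover $f_0(y\otimes v_\ell)=f_0y\otimes v_\ell$. Thus $y\in A$ if and only if $f_0y\in A$. With Lemma \ref{classes}(iii), this proves the claim.

By \eqref{lift} and Proposition \ref{char}, the character of $\mathcal E$ is $c\chi\Psi_\lambda$. Comparison with \eqref{pieri} identifies the constants in Lemma \ref{classes}(ii), and gives
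\begin{equation}\label{lift2}
\sum_{y\in A,\ x\in W\omega:\ \tab(y\otimes x\otimes v_\ell)=\tilde P}q^{\deg y}=c\,L(\lambda,\nu)\,q^{D(\tilde P)},\qquad\tilde P\in B^\nu .
\end{equation}

\emph{Step 2: the output is similar to $P\otimes x$.} Let $P=\tab(y\otimes v_\ell)$ and $\tilde P=\tab(y\otimes x\otimes v_\ell)$. Then
$$\tilde P\otimes v\equiv y\otimes(x\otimes v_\ell\otimes v),\qquad P\otimes x\otimes v\equiv y\otimes(v_\ell\otimes x\otimes v).$$
For $i\ne0$, both brackets behave exactly as $x$ does. Both have $\varphi_0=0$, because $\varphi_0(x)\le1$. They have the same weight and level, and so they have the same $\varepsilon_0$. Consequently every product of lowering operators acts on $y$ and $x$ in the same way in the two expressions. In particular, one product takes both expressions to lowest elements, and these have the same weight. By Lemma \ref{equiv} the two expressions are equivalent. By \eqref{similar}, $\tilde P$ is similar to $P\otimes x$.

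Distinct elements of $B^\lambda\otimes B^\omega=B^{\lambda+\omega}$ are not similar. So all terms on the left of \eqref{lift2} belong to a single pair $(P,x)$. The right hand side is positive exactly when $\nu-\lambda\in W\omega$, which proves the last assertion of the proposition. Now fix $(P,x)$, sum \eqref{lift2} over the tableaux similar to $P\otimes x$, and compare with \eqref{lift}. We obtain
\begin{equation}\label{refined}
q^{D(P)}=\sum_{\gamma\in G(P,x)}L(\lambda,\lambda+\gamma)\,q^{D(\tilde P_\gamma)} .
\end{equation}

\emph{Step 3: the form of $G(P,x)$.} By \eqref{Dh}, the number $h(u_\nu)$ is the largest energy in $B^\nu$. By Proposition \ref{char} and \eqref{degree}, it equals $(|\nu|^2-|\bar\nu|^2)/2$. Similar tableaux have the same value of $h$, and $|\gamma|=|\omega|$. Hence
\begin{equation}\label{shift}
D(\tilde P_\gamma)=D(P\otimes x)-(\lambda,\omega-\gamma).
\end{equation}
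Write $p_\gamma(q^\lambda)$ for the result of substituting $q^{(\lambda,\beta)}$ for each $a^\beta$. By \eqref{Lmin} and \eqref{shift}, the identity \eqref{refined} becomes
\begin{equation}\label{monomial}
\sum_{\gamma\in G(P,x)}p_\gamma(q^\lambda)=q^{D(P)-D(P\otimes x)+(\lambda,\omega)}\qquad\text{for all }0<q<1.
\end{equation}

Suppose first that the numbers $(\lambda,\gamma)$, $\gamma\in W\omega$, are distinct. By Lemma \ref{coins}, the sum $\sum_{\gamma\in G(P,x)}p_\gamma$ is a linear combination of the monomials $a^\gamma$, $\gamma\in W\omega$. The substitution turns these into distinct powers of $q$. So \eqref{monomial} forces the sum to be a single monomial $a^\sigma$. By \eqref{moebius} and linear independence, $G(P,x)=\{\gamma\in W\omega:\gamma\ge\sigma\}$.

For general $\lambda$, choose $\mu\in X_+$ such that the numbers $(\lambda+\mu,\gamma)$ are distinct, and choose any $P'\in B^\mu$. Let $\nu=\lambda+\gamma$ be dominant. By \eqref{perfect}, the crystals $B^\nu\otimes\hB(-\Lambda_0)$ and $B^{\lambda+\omega}\otimes\hB(-\Lambda_0)$ are both isomorphic to one lowest weight crystal $\mathcal B$. By \eqref{product} and \eqref{perfect}, $B^\mu\otimes\mathcal B$ is again a single lowest weight crystal, so its elements are pairwise inequivalent. Hence a tableau $P''\otimes\tilde P\in B^\mu\otimes B^\nu$ is similar to $P'\otimes P\otimes x$ if and only if $P''=P'$ and $\tilde P$ is similar to $P\otimes x$. Applying the previous paragraph to $P'\otimes P$, we find $\sigma\in W\omega$ such that
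$$G(P,x)=\{\gamma\in W\omega:\ \gamma\ge\sigma,\ \lambda+\gamma\in X_+\}.$$

Suppose that $\sigma_i=-1$ and $\lambda_i=0$ for some $i$. Every $\gamma$ in this set has $\gamma_i\ge0>\sigma_i$, and therefore $\gamma\ge\sigma+\alpha_i$. So we may replace $\sigma$ by $\sigma+\alpha_i$ without changing the set. After finitely many such replacements $\lambda+\sigma$ is dominant, and $\sigma$ is the least element of $G(P,x)$.

Finally, $p_\gamma(q^\lambda)=0$ when $\lambda+\gamma$ is not dominant. So by \eqref{moebius} the left hand side of \eqref{monomial} equals $q^{(\lambda,\sigma)}$. This gives $D(P\otimes x)=D(P)+(\lambda,\omega-\sigma)$, and the formula for $D(\tilde P_\gamma)$ follows from \eqref{shift}. \qed

\subsection{Proof of Proposition \ref{int}}

Weights add under insertion. It is therefore enough to show that, for $\tilde P\in B^\nu$,
\begin{equation}\label{onestep}
\sum_{P\in B^\lambda}\sum_{x\in\mathcal A}m(x)\kappa(P)I_x(P,\tilde P)=L(\lambda,\nu)\kappa(\tilde P).
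\end{equation}

For a minuscule alphabet, both sides vanish unless $\gamma=\nu-\lambda$ lies in $W\omega$. In that case exactly one pair $(P,x)$ contributes, by Proposition \ref{least}. By \eqref{Ix}, its contribution is
$$q^{D(P)+(\lambda,\gamma-\sigma)}L(\lambda,\nu)=L(\lambda,\nu)\kappa(\tilde P).$$

For the Gaussian alphabet, let $\Lambda=\mu+\Lambda_0$ run over the dominant weights of level one. By \eqref{levelone}, the mass $m(\gamma)$ multiplied by the probability of choosing an element $x\in\hB(\Lambda)$ of weight $\gamma$ is $E(0)q^{|\mu|^2/2+\deg x}$. By Theorem \ref{bij}, the left hand side of \eqref{onestep} is therefore $\kappa(\tilde P)$ times
$$\sum_\Lambda E(0)q^{|\mu|^2/2}L^\Lambda(\lambda,\nu).$$
Again by \eqref{levelone}, we have $\sum_\Lambda E(0)q^{|\mu|^2/2}\ch\hB(\Lambda)=\chi$. So the displayed sum is the coefficient of $\Psi_\nu$ in $\chi\Psi_\lambda$, which is $L(\lambda,\nu)$. \qed

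\subsection{Proof of Theorem \ref{main}}

We use induction on $n$, the case $n=0$ being $\kappa(\emptyset)=1$. Let $\tilde Q$ be obtained from a recording tableau $Q$ of size $n$ and shape $\lambda$ by appending $\nu$, and let $\tilde P\in B^\nu$. By the induction hypothesis and \eqref{onestep},
\begin{align*}
\sum_{w\in\mathcal A^n}\sum_{x\in\mathcal A}m(wx)\phi_{wx}(\tilde P,\tilde Q)
&=\rho(Q)\sum_{P\in B^\lambda}\sum_{x\in\mathcal A}m(x)\kappa(P)I_x(P,\tilde P)\\
&=\rho(Q)L(\lambda,\nu)\kappa(\tilde P)=\kappa(\tilde P)\rho(\tilde Q).
\end{align*}
For a minuscule alphabet, the last assertion of Proposition \ref{least} shows that $\tilde P$ and $\lambda$ determine the previous tableau and the last letter. By induction, $(P,Q)$ determines the whole word. In this case both sides of \eqref{eq:main} are polynomials in $q$, so the identity extends to all complex $q$. \qed

\end{document}
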